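\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tW}{\widetilde W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}

\title[The Proper Mapping Theorem]{The Proper Mapping Theorem for Real Analytic Almost Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Remmert's proper mapping theorem for real analytic almost complex manifolds of any dimension: the image of a proper pseudoholomorphic map is parametrized, generically one-to-one, by a smooth almost complex manifold. More generally, we resolve the singularities of every subanalytic pseudoholomorphic set, and show that each of its local branches is ambiently bi-Lipschitz equivalent to a complex analytic germ. We also prove that, in this category, arbitrary intersections of two compact almost complex submanifolds are pseudoholomorphic subvarieties.
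\end{abstract}
\maketitle

\section{Introduction}
A subvariety of a complex manifold can be given by equations or by a parametrization. Remmert's theorem \cite{Rem} provides equations for the image of a proper holomorphic map, and Hironaka's theorem \cite{Hir} parametrizes a subvariety by a manifold of the same dimension. An almost complex manifold usually has no nonconstant holomorphic functions, even locally, so the parametrization becomes the definition. Following Zhang \cite{Z1}, a subset of $(M,J)$ is an \emph{irreducible $J$-holomorphic subvariety} if it equals $\phi(Y)$, where $Y$ is a closed connected almost complex manifold and $\phi$ is pseudoholomorphic and immersive at some point.

In \cite{Z2}, Zhang asks whether the image of an arbitrary pseudoholomorphic map from a closed manifold is a subvariety in this sense. He proves it when the domain or the target has real dimension four. The case of an integrable target is due to Chen and Zhang \cite{CZ}. These results do not cover maps of complex rank two between $6$-manifolds.

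We answer the question in all dimensions for real analytic almost complex structures. This class contains all integrable and all locally homogeneous structures, and it is dense among the smooth ones. Pseudoholomorphic maps and almost complex submanifolds solve elliptic systems, so in this setting they are automatically real analytic \cite{Mor}. Our first result is

\begin{theorem}\label{imageintro}
Let $f:X\to M$ be a proper pseudoholomorphic map between real analytic almost complex manifolds, with $X$ connected. Then there are a connected real analytic almost complex manifold $Y$ and a proper pseudoholomorphic map $\phi:Y\to M$ such that $\phi(Y)=f(X)$ and $\phi$ embeds an open dense subset of $Y$. In particular, if $X$ is closed, then $f(X)$ is an irreducible $J$-holomorphic subvariety.
\end{theorem}

This comes from a resolution theorem. Call a closed subanalytic set $Z\subset M$ a \emph{pseudoholomorphic $k$-set} if it has a closed subanalytic subset $\Sigma$ of real dimension at most $2k-2$ such that $Z\setminus\Sigma$ is an almost complex submanifold of real dimension $2k$, dense in $Z$.

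\begin{theorem}\label{resintro}
Let $Z$ be a pseudoholomorphic $k$-set in a real analytic almost complex manifold $M$. Then there are a real analytic almost complex $2k$-manifold $Y$ and a proper pseudoholomorphic map $\phi:Y\to M$ with image $Z$, such that $\phi^{-1}(Z\setminus\Sigma)$ is dense in $Y$ and is mapped isomorphically onto $Z\setminus\Sigma$.
\end{theorem}

We also determine the local shape of these sets. A \emph{branch} of $Z$ at $y$ is the germ of the closure of a connected component of $(Z\setminus\Sigma)\cap B$, where $B$ is a small ball centered at $y$.

\begin{theorem}\label{lipintro}
Let $Z_1$ be a branch at $y$ of a pseudoholomorphic $k$-set in a real analytic almost complex $2n$-manifold $M$. Then some germ of bi-Lipschitz homeomorphism $(\C^n,0)\to(M,y)$ carries an irreducible complex analytic germ of dimension $k$ onto $Z_1$.
\end{theorem}

For curves, results of this kind are due to Micallef and White \cite{MW} and to Sikorav \cite{Sik}, who allow smooth $J$ and several branches. Finally, we treat intersections, with no restriction on their excess dimension.

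\begin{theorem}\label{intintro}
Let $f:X\to M$ and $g:X'\to M$ be pseudoholomorphic maps between real analytic almost complex manifolds, with $X$ and $X'$ closed. Then $f^{-1}(g(X'))$ and $f(X)\cap g(X')$ are finite unions of irreducible pseudoholomorphic subvarieties.
\end{theorem}

This answers Question 1.1 of \cite{Z1} for real analytic $J$. Theorem \ref{lipintro} is proved in Section \ref{split}, Theorem \ref{resintro} in Section \ref{res}, and Theorems \ref{imageintro} and \ref{intintro} in Section \ref{images}.

A pseudoholomorphic $k$-set carries an integral cycle. For $k=1$ such cycles are parametrized by Riemann surfaces \cite{RT,DSS}. For $k\ge2$ they have unique tangent cones \cite{Bel} and a rectifiable singular set of codimension at least two \cite{Spo,MPSS}, but these results give no parametrization. One cannot simply blow up, either. On the blowup of a point in a $4$-manifold, with exceptional curve $\{\zeta=0\}$, the Nijenhuis tensor acquires a factor $\bar\zeta/\zeta$ unless it vanishes at the point. So $J$ does not in general lift smoothly.

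Our strategy is to normalize first. We show that a branch has a complexification $W$ of the expected dimension, and that the normalization of $W$ is a product $V\times\overline V$, although $J$ is not integrable. Then $J$ does lift to the functorial resolution of the complex space $V$, and these local resolutions glue. Both $W$ and its product structure come from one operation on pairs of paths, constructed in Section \ref{paths}.

Real analyticity is essential to this method, since we complexify $J$ and use the geometry of subanalytic sets. We do not settle Zhang's question for structures which are only smooth.

\section{A Product of Paths}\label{paths}
In Sections \ref{paths}--\ref{split}, $J$ is a real analytic almost complex structure near $0\in\R^N$, $N=2n$, which is standard at $0$. Extend it holomorphically to a neighborhood of $0\in\C^N$ and put
$$P=\tfrac12(1-iJ),\qquad Q=1-P,\qquad T'=\operatorname{im}P,\qquad T''=\operatorname{im}Q.$$
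Complex conjugation exchanges $P$ and $Q$. The values $P_0,Q_0$ at $0$ are orthogonal projections. A complex analytic set is \emph{split} if $P$ preserves its tangent spaces at regular points, and \emph{real} if it is invariant under conjugation. The complexification of an almost complex submanifold is real and split.

If $J$ is constant, an irreducible split germ is closed under the operation $(p,q)\mapsto P_0p+Q_0q$. We construct a substitute which depends on paths leading to $p$ and $q$. It solves a hyperbolic Cauchy problem, in the spirit of Lewy's complexification of elliptic equations \cite{Lew}. Expansions of this type for a linear Goursat problem appear in \cite{Sal}.

Let $\mathcal T$ be the tensor algebra of $\C^N$, with basis $e_I$ indexed by words $I=i_1\cdots i_j$. Let $\mathfrak L\subset\mathcal T$ be the Lie algebra generated by $\C^N$. The \emph{signature} of a Lipschitz path $\gamma:[0,1]\to\C^N$ is the series
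$$S(\gamma)=\sum_IS_I(\gamma)e_I,\qquad S_I(\gamma)=\int_{s_1<\dots<s_j}d\gamma^{i_1}(s_1)\cdots d\gamma^{i_j}(s_j).$$
We recall its basic properties \cite{Chen,Ree}. It is independent of the parametrization, it satisfies $dS=S\,d\gamma$ along the path, and it turns concatenation and reversal of paths into product and inverse. It is the exponential of a Lie series, and the coefficients of any such exponential are multiplicative for the shuffle product of words. If $\gamma$ has length $L$, then $|S_I(\gamma)|\le L^{|I|}/|I|!$.

Let $\mathcal A$ be the space of formal series of words, that is, of linear forms on $\mathcal T$. Let $\mathcal B$ be the space of series $b=\sum b_{I,K}\,I\otimes K$, that is, of bilinear forms on $\mathcal T$. Both are commutative algebras under the shuffle product. Let $x\in\mathcal A^N$ be the vector of one-letter words, and let $\Delta:\mathcal B\to\mathcal A$ multiply the two factors. For $v\in\C^N$ we have derivations
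$$\partial_va(s)=a(sv),\qquad \partial'_vb(s,t)=b(sv,t),\qquad\partial''_vb(s,t)=b(s,tv),$$
and $\partial_v\Delta=\Delta(\partial'_v+\partial''_v)$. Put $\|b\|_r=\sum|b_{I,K}|\,r^{|I|+|K|}/(|I|!\,|K|!)$.

\begin{lemma}\label{series}
There is $u\in\mathcal B^N$, with $\|u\|_r\le Cr$ for small $r$, such that
\begin{equation}\label{cauchy}
\Delta u=x,\qquad Q(u)\,\partial'_vu=0,\qquad P(u)\,\partial''_vu=0\qquad(v\in\C^N).
\end{equation}
It equals $u_0=P_0x\otimes1+1\otimes Q_0x$ up to terms with $|I|+|K|\ge2$, and $\overline{u_{I,K}}=u_{K,I}$.
\end{lemma}
\begin{proof}
The shuffle product of words of lengths $i$ and $j$ is a sum of $\binom{i+j}i$ words. Hence $\|\cdot\|_r$ is submultiplicative, and $\Delta$ does not increase norms. Let $\int a\,d''b$ be the unique $c\in\mathcal B$ with $c(\cdot,1)=0$ and $\partial_v''c=a\,\partial''_vb$ for all $v$. When $a$ and $b$ are monomials, $c$ consists of some of the terms of $ab$. So $\|c\|_r\le\|a\|_r\|b\|_r$ in general. Define $\int a\,d'b$ similarly, and consider the equation
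$$u=u_0+(Y''-\Delta Y''\otimes1)+(Y'-1\otimes\Delta Y'),$$
where $Y''=\int P_0(P_0-P(u))\,d''u$ and $Y'=\int Q_0(Q_0-Q(u))\,d'u$.

On the set of $u$ without constant term and with $\|u-u_0\|_r\le r$, the right side differs from $u_0$ by $O(r^2)$ and has Lipschitz constant $O(r)$. So there is a unique solution for small $r$. Its coefficients are determined recursively and do not depend on $r$. Clearly $\Delta u=x$. Applying $P_0\partial''_v$ gives $P_0P(u)\partial_v''u=0$. Since $P_0P=(1+P_0-P)P$, this means $P(u)\partial_v''u=0$. The other equation is proved in the same way, and the symmetry follows from uniqueness.
\end{proof}

Fix a small $r$, and call a path \emph{short} if its length is less than $r/2$. For short paths starting at $0$, define
$$\gamma\diamond\delta=u(S(\gamma),S(\delta))=P_0\gamma(1)+Q_0\delta(1)+\varepsilon(\gamma,\delta).$$
By \eqref{cauchy}, $\gamma\diamond\gamma=\gamma(1)$. Moreover, $\gamma\diamond\delta$ moves along $T'$ when $\gamma$ is prolonged, and along $T''$ when $\delta$ is prolonged. In a real analytic family of paths, $\gamma\diamond\delta$ depends real analytically on the parameters, because the series converges uniformly for nearby complex parameters.

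For paths of length at most $L<r/2$ we have
\begin{equation}\label{lip}
|\varepsilon(\gamma,\delta)-\varepsilon(\tilde\gamma,\tilde\delta)|\le CL\big(\|\gamma-\tilde\gamma\|_\infty+\|\delta-\tilde\delta\|_\infty\big).
\end{equation}
Indeed, differentiate $S_I$ along the segment from $\gamma$ to $\tilde\gamma$. In each of the $j=|I|$ resulting terms, integrate first in the variable which carries $\tilde\gamma-\gamma$. This gives the bound $2j\|\gamma-\tilde\gamma\|_\infty L^{j-1}/(j-1)!$, and \eqref{lip} follows by summation.

\begin{lemma}\label{local}
Let $\lambda$ be a short path from $0$ to a point $p$ of a split complex submanifold $W$. There is $L>0$ such that $\lambda\gamma\diamond\lambda\delta\in W$ for all paths $\gamma,\delta$ in $W$ which start at $p$ and have length at most $L$.
\end{lemma}
\begin{proof}
Since $P$ acts on the conormal bundle, $W$ has local defining functions $h=(h',h'')$ with $dh'\circ Q=0$ and $dh''\circ P=0$ along $W$. Thus $|dh'\circ Q|+|dh''\circ P|\le C|h|$ near $p$. By \eqref{lip}, all the points $\lambda\gamma\diamond\lambda\delta$ lie within $CL$ of $p$. Let $\mu$ be the supremum of $|h|$ over them.

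Start at $\lambda\gamma\diamond\lambda\gamma\in W$, shrink the second path to $\lambda$, and then prolong it to $\lambda\delta$. The product traces a curve tangent to $T''$ of length at most $CL$, on which $|h|\le\mu$. Hence $|h'(\lambda\gamma\diamond\lambda\delta)|\le CL\mu$. The same bound holds for $h''$. So $\mu\le CL\mu$, and $\mu=0$ for small $L$.
\end{proof}

\section{Complexification of a Branch}\label{complexify}
A subanalytic germ need not lie in an analytic germ of the same dimension. In this section we show that a branch of a pseudoholomorphic $k$-set does. We assume $k\ge1$, since all our statements are trivial for $k=0$. For standard facts on subanalytic sets we refer to \cite{BM}.

We quote two results. The first is part of Valette's Lipschitz conic structure theorem \cite{Val}. The second is due to Harvey and Shiffman \cite{HS}.

\begin{theorem}\label{valette}
Let $A\subset\R^N$ be subanalytic with $0\in A$. For a small ball $B$ centered at $0$, there are maps $\rho_s:A\cap B\to A\cap B$, $s\in[0,1]$, with $\rho_1=\mathrm{id}$, $|\rho_s(p)|=s|p|$, and
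$$|\rho_s(p)-\rho_s(q)|\le Cs|p-q|,\qquad|\rho_s(p)-\rho_t(p)|\le C|s-t|\,|p|.$$
\end{theorem}

\begin{theorem}\label{HSthm}
A closed, locally integer rectifiable current of bidimension $(d,d)$ on a complex manifold, whose support has zero $\mathcal H^{2d+1}$ measure, is a holomorphic $d$-chain.
\end{theorem}

Let $0\in Z$. We may add $0$ to $\Sigma$. Apply Theorem \ref{valette} to $(Z\setminus\Sigma)\cup\{0\}$. Each of the finitely many components $Z^*$ of $(Z\setminus\Sigma)\cap B$ is preserved by $\rho_s$ for $s>0$, so it remains connected when $B$ shrinks. Let $Z_1$ be its closure. Note that $\Psi_0(p,q)=P_0p+Q_0q$ is a real linear isomorphism $\R^N\times\R^N\to\C^N$.

\begin{prop}\label{nash}
For each $\eta>0$ there is a bi-Lipschitz homeomorphism $\Psi:\R^N\times\R^N\to\C^N$, with $\Psi(0)=0$ and $\operatorname{Lip}(\Psi-\Psi_0)\le\eta$, such that the germ $W=\Psi(Z_1\times Z_1)$ is complex analytic. This germ is irreducible, real, split and of dimension $2k$. It is the smallest complex analytic germ containing $Z_1$.
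\end{prop}
\begin{proof}
Put $\gamma_p(s)=\rho_s(p)$ and $\Psi(p,q)=\gamma_p\diamond\gamma_q$ for $p,q\in Z^*$. Then $\Psi(p,p)=p$. By \eqref{lip}, the Lipschitz constant of $\Psi-\Psi_0$ tends to zero as $B$ shrinks. Extending $\Psi-\Psi_0$ by Kirszbraun's theorem gives the homeomorphism.

Let $\omega$ be a constant $(2k+1,0)$-form on $\C^N$. We claim that $\Psi^*\omega=0$ almost everywhere on $Z^*\times Z^*$. First consider real analytic families $\gamma_\tau,\delta_\tau$ of paths in $Z^*$, all starting at the endpoint of a fixed path $\lambda$ from $0$, with $\lambda\gamma_\tau$ and $\lambda\delta_\tau$ short. Put
$$\psi_s(\tau)=(\lambda\,\gamma_\tau|_{[0,s]})\diamond(\lambda\,\delta_\tau|_{[0,s]}).$$
For small $s$, Lemma \ref{local} shows that $\psi_s$ takes values in the local complexification of $Z^*$, which has complex dimension $2k$. So $\psi_s^*\omega=0$. By analyticity in $s$, we get $\psi_1^*\omega=0$.

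Now let $\tau=(p,q)$ range over a small closed ball in $Z^*\times Z^*$. Choose paths $c_p,c_q$ in $Z^*$ from a fixed point $p_0$ to $p$ and $q$, depending smoothly on $\tau$. For small $s$, replace $\gamma_p|_{[0,s]}$ by the segment $\lambda$ from $0$ to $\rho_s(p_0)$ followed by $\rho_s\circ c_p$, and do the same for $q$. The new pieces have length $O(s)$. After $\lambda$, the paths lie in a compact subset of $Z^*$. Make them real analytic by Gaussian convolution and nearest point projection to $Z^*$, keeping their initial point fixed.

In this way $(\gamma_p,\gamma_q)$ is a uniform limit of families of the kind just considered, with bounded Lipschitz constants in $\tau$. By \eqref{lip}, the corresponding maps $\psi_1$ converge uniformly to $\Psi$ with bounded Lipschitz constants. Minors of differentials are weakly continuous under such limits. This proves the claim.

The current $[Z^*]$ has finite mass, because $Z^*$ is bounded and subanalytic. Its boundary in $B$ is a locally flat current of dimension $2k-1$ supported in $\Sigma$, so it vanishes \cite[4.1.20]{Fed}. Therefore $\Psi_*([Z^*]\times[Z^*])$ is a closed integer rectifiable $4k$-current near $0$. Its support is $W$, which has finite $\mathcal H^{4k}$ measure. By the claim and its conjugate, the current has bidimension $(2k,2k)$. By Theorem \ref{HSthm}, $W$ is complex analytic of pure dimension $2k$.

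The map $\Psi^{-1}$ sends an irreducible component of $W$ to a nonzero rectifiable cycle in $Z_1\times Z_1$. By the constancy theorem, this cycle has constant multiplicity on the connected manifold $Z^*\times Z^*$ near $0$, whose complement is a null set. So the component is all of $W$.

The totally real $2k$-manifold $Z^*\subset W$ lies in no proper analytic subgerm of $W$. Hence $W$ is the smallest germ containing $Z_1$, and so it is real. Finally, $P$ preserves $TW$ along $Z^*\cap W_{\mathrm{reg}}$, hence on $W_{\mathrm{reg}}$ by the identity theorem.
\end{proof}

\section{Splitting of the Normalization}\label{split}
Let $W\subset(\C^N,0)$ be any irreducible real split germ of dimension $2k>0$, and let $x:(\tW,0)\to W$ be its normalization. Conjugation lifts to an antiholomorphic involution $\iota$ of $\tW$. We call a point of $\tW$ \emph{generic} if it lies over $W_{\mathrm{reg}}$. At such points the tangent space of $\tW$ inherits $P$, $Q$, $T'$ and $T''$.

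\begin{theorem}\label{product}
There are a normal germ $V\subset(\C^l,0)$ of dimension $k$ and an isomorphism $\tW\cong V\times\overline V\subset\C^l_z\times\C^l_w$, with $\iota(z,w)=(\bar w,\bar z)$, such that at generic points tending to $0$,
\begin{equation}\label{tilt}
|dw|=o(|dz|)\ \text{ on }T',\qquad|dz|=o(|dw|)\ \text{ on }T''.
\end{equation}
Moreover, $W$ contains an irreducible complex analytic germ $\Gamma$ of dimension $k$ such that $|Q_0(a-b)|\le|P_0(a-b)|$ for all $a,b\in\Gamma$.
\end{theorem}

Products of the form $V\times\overline V$ were used by Ephraim \cite{Eph} to compare the real analytic structures of complex singularities. Here the factor $V$ has to be produced. We do this by turning $\diamond$ into an operation on points.

Embed $\tW$ in its Zariski tangent space $E$. Let $(R,\fm)$ be the completed local ring of $\tW$, which is the normalization of $\widehat\cO_W$. Fix a projective resolution $\pi:\mathcal W\to\tW$ on which the ideal $\mathcal I$ generated by the components of $x\circ\pi$ is locally generated by a monomial. The fibers of $\pi$ are connected. Signatures and products of paths in $\tW$ mean those of their images under $x$.

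\begin{lemma}\label{closed}
If $\gamma,\delta$ are sufficiently short piecewise real analytic paths in $\tW$ starting at $0$, then $\gamma\diamond\delta\in W$.
\end{lemma}
\begin{proof}
A holomorphic arc in $\tW$ lifts to $\mathcal W$ after a substitution $t\mapsto t^j$. So we can lift $\gamma$ and $\delta$ to $\mathcal W$ with a common initial point, after subdividing, reparametrizing and inserting paths in the fibers. This does not change signatures.

Approximate the lifts in $W^{1,1}$ by real analytic paths $\gamma',\delta'$ with a common initial point at which $x\circ\pi$ is an immersion onto an open subset of $W_{\mathrm{reg}}$. Let $\lambda$ be the segment from $0$ to the image of this point. By Lemma \ref{local}, the equations of $W$ vanish at $(\lambda\,\gamma'|_{[0,s]})\diamond(\lambda\,\delta'|_{[0,s]})$ for small $s$. By analyticity they vanish for $s=1$. Now pass to the limit using \eqref{lip}.
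\end{proof}

By a \emph{family} we mean paths $\gamma_\tau$ in $\tW$ starting at $0$, with $\tau\in(\C^j,0)$, such that $\gamma_0$ is constant and $\gamma_\tau(s)$ is a concatenation of finitely many maps holomorphic in $(s,\tau)$ near $[0,1]\times\{0\}$. Then $S_I(\gamma_\tau)=O(|\tau|^{|I|})$, so the Taylor coefficients of $S(\gamma_\tau)$ belong to $\mathcal T$. Let $\Lambda\subset\mathcal T$ be their span over all families, and define the Lie algebra
$$\fk=\{\xi\in[\mathfrak L,\mathfrak L]:\xi\Lambda\subset\Lambda\}.$$
Both are invariant under conjugation. Choose a conjugation invariant subspace $\fc\supset\C^N$ with $\mathfrak L=\fk\oplus\fc$.

For a complete local $\C$-algebra $A$, write $A\hot\mathcal T=\varprojlim(A/\fm_A^j\otimes\mathcal T)$, and put
$$G(A)=\exp(\fm_A\hot\mathfrak L),\quad K(A)=\exp(\fm_A\hot\fk),\quad H(A)=G(A)\cap(A\hot\Lambda).$$
Then $K(A)H(A)\subset H(A)$. We use three further properties.

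\begin{enumerate}
\item[(a)] \emph{For $s,t\in H(A)$, the substitution $x\mapsto u(s,t)$ defines a local homomorphism $\widehat\cO_W\to A$.} Let $g$ vanish on $W$. Lemma \ref{closed}, applied to two families with independent parameters, shows that the bilinear form $g(u)\in\mathcal B$ vanishes on $\Lambda\times\Lambda$. Evaluation at $(s,t)$ is multiplicative, so $g(u(s,t))=0$. If $A$ is a normal domain and the homomorphism does not kill the conductor, it extends uniquely to $R$.

\item[(b)] \emph{The signature of a family of loops lies in $K(\C[[\tau]])$.} Concatenating with an arbitrary family, with independent parameters, shows that its Taylor coefficients preserve $\Lambda$. So do those of its logarithm. The logarithm is a Lie series, and it has no term in $\C^N$ because the paths are closed.

\item[(c)] \emph{Each $s\in G(A)$ is uniquely the product of an element of $K(A)$ and an element $[s]\in\exp(\fm_A\hot\fc)$, in this order.} This follows by induction modulo $\fm_A^j$ from $\mathfrak L=\fk\oplus\fc$. The same argument works with any nilpotent ideal of a commutative $\C$-algebra in place of $\fm_A$. The factorization commutes with homomorphisms.
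\end{enumerate}

An \emph{arc} is a local homomorphism $\alpha:R\to\C[[t]]$. Arcs separate the elements of $R$, and convergent arcs are dense among all arcs by Artin's approximation theorem \cite{Art}. Hence the solution $S(\alpha)$ of $dS=S\,d\alpha(x)$, $S(0)=1$, lies in $H(\C[[t]])$.

The next lemma shows that $[S]$ depends only on the endpoint of a path. It is a formal analogue of the reduction of a connection to its holonomy group.

\begin{lemma}\label{sigma}
There is $\sigma=\sum\sigma_Ie_I\in\exp(\fm\hot\fc)$ such that $\alpha(\sigma)=[S(\alpha)]$ for every arc $\alpha$. It belongs to $H(R)$, it is invariant under conjugation, and its term in $\C^N$ is $x$. For any arcs $\alpha,\beta$, any $j\ge1$ and $|I|\ge2$,
\begin{equation}\label{contact}
\alpha(x)\equiv\beta(x)\bmod t^j\quad\Longrightarrow\quad\alpha(\sigma_I)\equiv\beta(\sigma_I)\bmod t^{j+1}.
\end{equation}
\end{lemma}
\begin{proof}
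Let $F=\pi^{-1}(0)$. For $a\in F$, take a coordinate polydisk centered at $a$ on which $\mathcal I=(\tau^\nu)$. Let $S^a(\tau)$ be the signature of the image under $x\circ\pi$ of the segment from $a$ to $\tau$. This image is $\tau^\nu$ times a path holomorphic in $\tau$, so $S^a_I\in\mathcal I^{|I|}$. By (c), $\log[S^a]$ is therefore defined as a section of $(\mathcal I/\mathcal I^j)\otimes\fc$ for every $j$.

Suppose $\tau_0\in F$ lies in the polydisks centered at $a$ and $b$. The segments from $a$ and $b$ to $\tau_0$ lie in $F$. So near $\tau_0$, the product $S^a(S^b)^{-1}$ is the signature of a family of loops. By (b), the Taylor series at $\tau_0$ satisfy $[S^a]=[S^b]$. Thus the local sections glue along the compact set $F$. By Grauert's comparison theorem \cite[Chapter III]{BS},
$$R=\varprojlim_j H^0(F,\cO_{\mathcal W}/\mathcal I^j).$$
By Chevalley's lemma, the limit topology is the $\fm$-adic one. So the glued sections define an element $\log\sigma\in\fm\hot\fc$.

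If $\alpha$ is the image of a convergent arc $\tilde\alpha$ in $\mathcal W$ centered at $a$, then $S(\alpha)S^a(\tilde\alpha(t))^{-1}$ is again the signature of a family of loops. Hence $\alpha(\sigma)=[S(\alpha)]$. Every convergent arc is of this form after a substitution $t\mapsto t^j$, and the identity extends to all arcs by density. The next three assertions can be checked on arcs, where they are clear.

For \eqref{contact}, put $v=\alpha(x)-\beta(x)$. The iterated integrals give $S(\alpha)\equiv S(\beta)+v$ modulo $t^{j+1}$. Since $v$ has coefficients in $\fc$ and $tv\equiv0$, uniqueness in (c) gives $[S(\alpha)]\equiv[S(\beta)]+v$.
\end{proof}

By (a), the substitution $x\mapsto u(\sigma\otimes1,1\otimes\sigma)$ defines a homomorphism $\widehat\cO_W\to R\hot R$. Its restriction to the diagonal is the inclusion, since $\Delta u=x$. In particular it is injective. As $R\hot R$ is a normal domain, it extends to $R$. We obtain a formal map
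$$m:\tW\times\tW\to\tW,\qquad m(p,p)=p,\qquad \iota\,m(p,q)=m(\iota q,\iota p).$$
Let $A',A''\in\operatorname{End}E$ be the differentials of $m'=m(\cdot,0)$ and $m''=m(0,\cdot)$. Then $A'+A''=1$, and $\iota$ exchanges $A'$ and $A''$.

We will use the following form of Fitting's lemma. Let $h$ be a local endomorphism of $R$. Each algebra $R/\fm^j$ is the direct sum of the image and the kernel of a high power of $h$. In the limit, this gives a retraction $R\to R_h$ onto a complete subalgebra. The retraction commutes with $h$, and $h$ is an automorphism of $R_h$. The cotangent space of $R_h$ is the part of $\fm/\fm^2$ on which $h$ has nonzero eigenvalues.

\begin{lemma}\label{eigen}
We have $E=E'\oplus E''$, where $E'$ is the generalized kernel of $A''$ and $E''$ is the generalized kernel of $A'$. For tangent vectors $\xi$ at generic points tending to $0$, we have $|Q\xi-A''\xi|=o(|\xi|)$.
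\end{lemma}
\begin{proof}
Let $h=m'\circ m''$. Suppose $x$ has order $j$ on an arc $\alpha$. By \eqref{contact}, with $\beta$ constant, $m'$ and $m''$ act on the coefficient of $t^j$ in $x$ by $P_0$ and $Q_0$. So $x$ has order greater than $j$ on the image of $\alpha$ under $h$. The iterated images of any arc therefore tend to the constant arc. If $R_h\ne\C$, a nonconstant arc of the domain $R_h$ contradicts this, because automorphisms preserve the order of an arc. Hence $A'A''=A'(1-A')$ is nilpotent, which gives the decomposition.

For the second assertion, by the curve selection lemma it suffices to consider a convergent arc $p(t)$, generic for $t\ne0$, and a convergent tangent vector field $\xi(t)$ along it. We must show that $Q\xi(t)\to A''\xi(0)$. Regard $\xi$ as a derivation $R\to\C[[t]]$. Put $s=p(\sigma)$ and $v=\xi(x)$.

Consider the formal $1$-form $\kappa=(d\sigma-\sigma\,dx)\sigma^{-1}$ with values in $\mathcal T$. Along any arc we have $S=b\sigma$ with $b\in K(\C[[t]])$, so $\kappa=-b^{-1}db$ takes values in $\fk$. A formal $1$-form on a smooth germ which vanishes along all arcs is zero. Pulling back to $\mathcal W$, we see that the components of $\kappa$ in $\mathcal T/\fk$ are torsion forms. They vanish on $\xi$, so $\kappa(\xi)\in\fk[[t]]$. At $t=0$ we have $s=1$, and $\kappa(\xi)$ has the same value as $\xi(\log\sigma)-v$, which lies in $\fc$. Therefore
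$$\xi(\sigma)=sv+t\theta s\qquad\text{for some }\theta\in\fk[[t]].$$

By (a), the substitution $x\mapsto u(s,e^{\tau\theta}s)$ defines a homomorphism $\widehat\cO_W\to\C[[t,\tau]]$. At $\tau=0$ it agrees with $p$, so it does not kill the conductor and extends to $R$. Its derivative at $\tau=0$ is a tangent vector field $\zeta\in E[[t]]$ along $p$, with $\zeta(x)=u(s,\theta s)$. Let $\xi_2=dm_{(p,p)}(0,\xi)\in E[[t]]$. Then
$$(\xi_2-t\zeta)(x)=u(s,sv).$$
By \eqref{cauchy}, the vector $u(s,sv)$ lies in $T''$, the vector $u(sv,s)$ lies in $T'$, and their sum is $v$. So $u(s,sv)=Qv$. Since $dx$ is injective at generic points, $Q\xi=\xi_2-t\zeta$. Its value at $t=0$ is $A''\xi(0)$.
\end{proof}

Next we replace $m$ by a convergent map. The estimate in the following lemma is needed only for the construction of $\Gamma$. It uses the description of Lipschitz functions by integral dependence, due to Pham and Teissier \cite{PT}.

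\begin{lemma}\label{artin}
There is a holomorphic germ $m_1:\tW\times\tW\to\tW$, with the same differential as $m$ at the origin, such that $g=x\circ m_1(0,\cdot)-Q_0x$ satisfies
$$|g(p)-g(q)|=o(|x(p)-x(q)|)\qquad\text{as }p,q\to0.$$
\end{lemma}
\begin{proof}
Let $(\cO_2,\fm_2)$ be the local ring of $\tW\times\tW$. Let $\mathfrak a$ be the integral closure of the ideal generated by $x(p)-x(q)$. Let $\mathfrak b$ be the ideal of functions which are $o(|x(p)-x(q)|)$. Then $\fm_2\mathfrak a\subset\mathfrak b$. Hence $g\mapsto g(p)-g(q)$ is a homomorphism of finite $\cO_W$-modules from the maximal ideal of $\cO_{\tW}$ to $\cO_2/\mathfrak b$. Let $\mathcal L$ be its kernel.

Take $|I|\ge2$ and $D=\sigma_I(p)-\sigma_I(q)$. By \eqref{contact}, on every arc $D$ vanishes or has larger order than $x(p)-x(q)$. Integral closure is detected by arcs and commutes with completion, so $D\in\widehat{\mathfrak a}$. Write $D=D_1+D_2$ with $D_1\in\mathfrak a$ and $D_2\in\fm_2\widehat{\mathfrak a}$. Then $D_1$ has the same property on arcs, so $D_1\in\mathfrak b$ by curve selection. Thus $D\in\widehat{\mathfrak b}$ and $\sigma_I\in\widehat{\mathcal L}$. It follows that the components of $x\circ m''-Q_0x=u(1,\sigma)-Q_0x$ lie in $\widehat{\mathcal L}$.

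We seek elements of $\fm_2$ which satisfy the equations of $\tW\subset E$, and for which the components of $x\circ m_1-Q_0x(q)$ lie in the module $\{a\in\cO_2:a(0,\cdot)\in\mathcal L\}$. All these modules are finite over $\C\{x(p),x(q)\}$. After choosing generators and relations, the conditions become a finite analytic system whose unknowns are functions of $x(p)$ and $x(q)$. The map $m$ gives a formal solution. Artin's theorem \cite{Art} gives convergent solutions which agree with it to any prescribed order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $R'$ and $R''$ be the Fitting subalgebras of $m_1'=m_1(\cdot,0)$ and $m_1''=m_1(0,\cdot)$. The retractions onto them define formal subspaces of $\tW$ with tangent spaces $E'$ and $E''$. The restriction of $m_1$ to their product has the invertible differential $A'|_{E'}\oplus A''|_{E''}$, so it is a closed embedding. Hence
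$$\dim R'+\dim R''\le2k.$$

Extend $m_1''$ to a holomorphic self-map of $(E,0)$. Its eigenvalues are $0$ and $1$. By the stable manifold theorem, it has a forward invariant complex submanifold $\mathcal S$ tangent to $E'$, on which the $j$-th iterate of $p$ is $O(2^{-j}|p|)$. (Irwin's proof \cite{Irw}, by the implicit function theorem in a space of sequences, applies to non-invertible holomorphic maps.) Let $V'=\tW\cap\mathcal S$, with its reduced structure.

If $h$ is a submersion defining $\mathcal S$, then so is $h\circ m_1''$. Hence the pullbacks of $h$ by all iterates of $m_1''$ generate the same ideal. On the other hand, $m_1''$ induces an endomorphism of $R/\fm_{R''}R$ which is nilpotent on the cotangent space. Its iterates send the maximal ideal into arbitrarily high powers of that ideal. So $h=0$ in $R/\fm_{R''}R$, and
$$\dim V'\ge\dim R/\fm_{R''}R\ge2k-\dim R''.$$
In the same way, $m_1'$ gives an analytic germ $V''\subset\tW$ with tangent space in $E''$ and $\dim V''\ge2k-\dim R'$.

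Now $m_1:V'\times V''\to\tW$ is a closed embedding of a germ of dimension at least $2k$. Since $\tW$ is reduced and irreducible, it is an isomorphism. In particular $V'$ and $V''$ are normal.

Let $z:\tW\to V'$ be the resulting projection, and put $w=\overline{z\circ\iota}$. At $0$ we have $\ker dz=E''$ and $\ker dw=E'$. So $(z,w)$ embeds $\tW$ in $V'\times\overline{V'}$, and $\dim V'\ge k$. Likewise $\dim V''\ge k$. Both dimensions therefore equal $k$, and $(z,w)$ is an isomorphism. Take $V=V'$. By Lemma \ref{eigen}, unit vectors of $T'$ approach $E'$ and unit vectors of $T''$ approach $E''$. This is \eqref{tilt}.

Finally let $\Gamma=x(V')$. For $p,q\in V'$ near $0$, let $p_j,q_j$ be their iterates under $m_1''$, and put $d_j=x(p_j)-x(q_j)$. Then $d_j=O(2^{-j})$, and Lemma \ref{artin} gives $|d_{j+1}-Q_0d_j|\le|d_j|/8$. Suppose $|Q_0d_0|>|P_0d_0|$. By induction, $|Q_0d_j|>|P_0d_j|$ and $|Q_0d_{j+1}|\ge\frac34|Q_0d_j|$ for all $j$. This contradicts $d_j=O(2^{-j})$.
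\end{proof}

\begin{proof}[Proof of Theorem \ref{lipintro}]
Take $\Psi$ and $W$ from Proposition \ref{nash}, with $\eta$ small, and take $\Gamma$ from Theorem \ref{product}. Identify $\R^N$ with $\operatorname{im}P_0=\C^n$ by means of $P_0$. The germ $\Gamma$ is the graph of a $1$-Lipschitz map over $\Gamma_0=P_0\Gamma$. By the finite mapping theorem, $\Gamma_0$ is an irreducible complex analytic germ of dimension $k$.

Let $\chi:\Gamma_0\to Z_1$ be the graph map followed by the first component of $\Psi^{-1}$. The first component of $\Psi_0^{-1}$ is $P_0$, so $\chi-\mathrm{id}$ has Lipschitz constant $O(\eta)$. Thus $\chi$ extends to a bi-Lipschitz homeomorphism of $\C^n$. Near $0$, the current $\chi_*[\Gamma_0]$ is a nonzero rectifiable $2k$-cycle in $Z_1$. It has constant multiplicity on the connected manifold $Z^*$, so $\chi(\Gamma_0)=Z_1$ as germs.
\end{proof}

\section{Resolution of Singularities}\label{res}
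We use Hironaka's theorem in the following functorial form; see \cite[Chapter 3]{Kol}.

\begin{theorem}\label{functorial}
Each reduced complex space $V$ has a resolution $\cR(V)\to V$, which is proper and is an isomorphism over $V_{\mathrm{reg}}$, such that $\cR$ commutes with smooth morphisms.
\end{theorem}

In particular, local isomorphisms lift, and $\cR(V\times U)=\cR(V)\times U$ for a manifold $U$. Applying this to local flows shows that holomorphic vector fields lift.

Fix $k\ge1$ and a complexification of $M$. Let $\mathcal N$ be the set of pairs $(y,W)$, where $y\in M$ and $W$ is an irreducible real split germ of dimension $2k$ at $y$. Let $\nu:\mathcal N\to M$ be the projection. By Theorem \ref{product}, each such $W$ has a representative with normalization $V\times\overline V$, on which
\begin{equation}\label{half}
|dw|\le\tfrac12|dz|\ \text{ on }T',\qquad|dz|\le\tfrac12|dw|\ \text{ on }T''
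\end{equation}
at all generic points.

The points of a normalization are the local irreducible components, and the points $(z,\bar z)$ are the real components at points of $M$. So $V$ is a subset of $\mathcal N$. We call it a \emph{chart centered at} $(y,W)$. By uniqueness of normalization, two charts are related near a common point by a biholomorphism
$$\psi:V_1\times\overline V_1\to V_2\times\overline V_2$$
which commutes with conjugation and with $P$. Thus the charts define a topology on $\mathcal N$. It is Hausdorff, because distinct irreducible germs of the same dimension share no component at nearby points.

\begin{lemma}\label{extend}
For each chart, $P$ extends holomorphically to $\cR(V)\times\overline{\cR(V)}$. Hence the diagonal $\cR(V)$ has a real analytic almost complex structure for which its map to $M$ is pseudoholomorphic.
\end{lemma}
\begin{proof}
By \eqref{half}, both $T'$ and $T''$ have rank $k$. So $T''$ is the graph of a map $\mu:T\overline V\to TV$ and $T'$ is the graph of a map $\mu':TV\to T\overline V$. Both maps have norm at most $\frac12$.

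Let $\xi$ be a holomorphic vector field on an open set $U\subset\overline{\cR(V)}$. Then $\mu(\xi)$ is a holomorphic vector field on $V\times U$ outside a thin analytic set, and its $z$-components are locally bounded. They extend because $V\times U$ is normal. The resulting vector field lifts to $\cR(V)\times U$. Hence $\mu$ extends to a holomorphic bundle map over $\cR(V)\times\overline{\cR(V)}$. By conjugation, so does $\mu'$.

The eigenvalues of $\mu\mu'$ have modulus at most $\frac14$ on a dense set, hence everywhere. So $1-\mu\mu'$ is invertible, and the two graphs are complementary at every point. This extends $P$. Conjugation exchanges the graphs, so $i(2P-1)$ restricts to an almost complex structure on the diagonal. The map to $M$ is pseudoholomorphic by continuity.
\end{proof}

\begin{lemma}\label{glue}
Every transition map $\psi$ lifts to a biholomorphism between the corresponding open subsets of $\cR(V_i)\times\overline{\cR(V_i)}$, $i=1,2$.
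\end{lemma}
\begin{proof}
Work near a common point $(z_0,w_0)$. By comparing both charts with a third, we may assume that one of them is centered there. Write $\psi=(\psi',\psi'')$. The norms given by the two embeddings are comparable.

Let $\xi$ be tangent to $V_1\times\{w\}$ at a nearby generic point. Then $dw_1(Q\xi)=-dw_1(P\xi)$, so $|Q\xi|\le C|P\xi|$ by \eqref{half}. If the first chart is centered, then $|Q\xi|=o(|P\xi|)$ by \eqref{tilt}. If the second is centered, then $|dz_2(Q\xi)|=o(|Q\xi|)$. In both cases $|P\xi|\le C|dz_2(P\xi)|$, and so
$$|\xi|\le C|d\psi'(\xi)|.$$

By continuity, this holds on the regular part of $V_1$ for $g=\psi'(\cdot,w_0):V_1\to V_2$. Hence the maximal ideal of $V_1$ and the pullback of the maximal ideal of $V_2$ have the same order on every arc not contained in the singular set. So they have the same integral closure. It follows that $g$ is finite and
$$\operatorname{mult}V_1=\deg g\cdot\operatorname{mult}V_2.$$
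The same argument applies to $\psi^{-1}$, so $\deg g=1$. By normality, $g$ is an isomorphism of germs.

The map $(\psi',w_1):V_1\times\overline V_1\to V_2\times\overline V_1$ is now a closed embedding of reduced irreducible germs of equal dimension, hence an isomorphism. Pull it back to $V_i\times\overline{\cR(V_1)}$ and apply Theorem \ref{functorial}. This lifts $\psi'$ to a holomorphic map with values in $\cR(V_2)$. Conjugation lifts $\psi''$. So $\psi$ lifts, and likewise $\psi^{-1}$. The lifts are unique and mutually inverse, since this is true on dense subsets.
\end{proof}

By these two lemmas, the manifolds $\cR(V)$ glue to a Hausdorff real analytic almost complex manifold $\mathcal Y$, with a proper surjection $\mathcal Y\to\mathcal N$. The map $\mathcal Y\to M$ is pseudoholomorphic and is an immersion on a dense open set. We will only use open subsets of $\mathcal Y$ which are proper over $M$, and these are second countable.

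\begin{proof}[Proof of Theorem \ref{resintro}]
Let $y\in Z$, and let $Z_i=\overline{Z_i^*}$ be the branches at $y$. Let $W_i$ be their complexifications from Proposition \ref{nash}, and let $V_i$ be small connected charts centered at $(y,W_i)$.

We claim that $\nu(V_i)=Z_i$ as germs. The germ $\nu(V_i)$ is closed and contains the real regular points of $W_i$. So it contains a dense subset of $Z_i$, hence all of $Z_i$. Conversely, $\nu$ has finite fibers on $V_i$, so $\nu^{-1}(\Sigma)$ has real codimension at least two. Thus $V_{i,\mathrm{reg}}\setminus\nu^{-1}(\Sigma)$ is a connected manifold. In it, $\nu^{-1}(Z_i^*)$ is a closed real analytic subset with nonempty interior, so it is everything. This proves the claim.

Let $\mathcal N_Z\subset\mathcal N$ be the open set of points with a neighborhood mapping into $Z$. It contains the $V_i$. If $(y',W')\in\mathcal N_Z$ with $y'$ near $y$, then the image of its chart is Zariski dense in $W'$ and lies in $\bigcup W_i$. So $W'$ is a real local component of some $W_i$, and $(y',W')\in V_i$. Thus $\mathcal N_Z$ coincides with $\bigcup V_i$ over a neighborhood of $y$. It follows that $\nu:\mathcal N_Z\to M$ is proper with image $Z$.

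Let $Y\subset\mathcal Y$ be the preimage of $\mathcal N_Z$. At a point of $Z\setminus\Sigma$ there is a single branch, and its complexification and chart are smooth. So $Y\to Z$ is an isomorphism over $Z\setminus\Sigma$. The preimage of $\Sigma$ is nowhere dense in each $\cR(V_i)$.
\end{proof}

\section{Images and Intersections}\label{images}
It remains to apply the construction to images and intersections. We begin with a simple observation. A similar continuation of arcs to disks is used in \cite{Can}.

\begin{lemma}\label{disks}
Let $f:X\to M$ be a pseudoholomorphic map between real analytic almost complex manifolds, and let $Z\subset M$ be an almost complex submanifold. Wherever $f^{-1}(Z)$ is a real analytic submanifold, it is almost complex.
\end{lemma}
\begin{proof}
By the Cauchy--Kovalevskaya theorem, a real analytic arc extends uniquely to a germ of pseudoholomorphic disk. Extend an arc in $f^{-1}(Z)$ to a disk $D$ in $X$. The image arc also extends to a disk in $Z$, and this equals $f\circ D$ by uniqueness in $M$. So $D$ lies in $f^{-1}(Z)$.
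\end{proof}

\begin{proof}[Proof of Theorem \ref{imageintro}]
Let $k$ be the maximal complex rank of $df$. It is attained on a dense open set. Hence $Z=f(X)$ is closed, subanalytic and of pure real dimension $2k$. Let $\Sigma$ be the set of points where $Z$ is not a real analytic submanifold. It is closed and subanalytic \cite[Section 7]{BM}.

Where the complex rank is less than $k$, the real rank is at most $2k-2$. So the image $\Sigma_1$ of this locus is closed and subanalytic of dimension at most $2k-2$. At a point outside $\Sigma_1$, properness and the constant rank theorem show that the germ of $Z$ is a finite union of almost complex $2k$-submanifolds. Two distinct such germs meet in a real analytic set of smaller dimension, and this dimension is even by Lemma \ref{disks}. Therefore $\dim\Sigma\le2k-2$, and $Z$ is a pseudoholomorphic $k$-set. Theorem \ref{resintro} gives $\phi:Y\to M$.

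To see that $Y$ is connected, it suffices to show that $Z\setminus\Sigma$ is. Let $a\in X$, and let $Z_i$ and $W_i$ be the branches and their complexifications at $f(a)$. By the identity theorem, a small connected neighborhood $U$ of $a$ is mapped into a single $W_i$. For $j\ne i$, the set $W_i\cap W_j\cap M$ has real dimension less than $2k$, so its preimage in $U$ is nowhere dense. Hence $f(U)\subset Z_i$, and $f(U)$ meets exactly one component of $Z\setminus\Sigma$. Since $f^{-1}(Z\setminus\Sigma)$ is dense, this component is a locally constant function of $a$. It is constant because $X$ is connected.

If $X$ is closed, then $Z$ is compact, and so is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intintro}]
Let $Z\subset X\times X'$ be the preimage of the diagonal under $f\times g$. Both sets in the statement are pseudoholomorphic images of $Z$. By Theorem \ref{imageintro}, it suffices to write $Z$ as a finite union of pseudoholomorphic images of closed real analytic almost complex manifolds.

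Complexifying $f$ and $g$ gives a conjugation invariant complex analytic set $A^0$, in a complexification of $X\times X'$, whose real locus is $Z$. Put $A^{j+1}=\operatorname{Sing}A^j$. The fixed locus of conjugation on the normalization of $A^j$ is compact. Within it, the points which represent split components of a given dimension $2k$ form an open and closed subset. For $k=0$ this is a finite set. For $k\ge1$ it is a compact open subset of the space $\mathcal N$ associated with $X\times X'$, and its preimage in $\mathcal Y$ is a closed manifold. Let $Z'\subset Z$ be the union of the images, over the finitely many $j$ and $k$. It is compact, so we need only show that it is dense in $Z$.

Let $O\subset Z$ be open and nonempty. Take the largest $j$ with $O\subset A^j$, and a point $a\in O\setminus A^{j+1}$. Near $a$, the set $Z$ is the real locus of the complex manifold $A^j$. It is almost complex by Lemma \ref{disks}. So $A^j$ is split and of even dimension at $a$, and $a\in Z'$.
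\end{proof}

In Question 1.1 of \cite{Z1}, $X$ and $X'$ are compact connected almost complex submanifolds of $M$, with $X'$ of real codimension two and $X\not\subset X'$. There one also asks that $X\cap X'$ have pure codimension two in $X$. This follows from Theorem \ref{intintro} and positivity of intersections \cite[Section 2]{Z1}. Otherwise $X\cap X'$ would be, near some point, a submanifold of $X$ of codimension at least four. A small pseudoholomorphic disk in $X$ meeting it only at that point could be pushed off it with its boundary fixed. Its local intersection number with $X'$ would then be zero, whereas it must be positive.

\end{document}
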